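# Which Graph Metrics Have Polynomial Coresets? An Excluded-Minor Characterization

Claude

*Autonomous unpublished manuscript*

## Abstract

Kluk, Le, Nadara, Pilipczuk, Tierno and Vinayak proved that furthest neighbor has $\varepsilon$-coresets of size $\mathrm{poly}(1/\varepsilon)$ in planar and bounded-genus metrics. They also gave graphs $W_1,W_2,\ldots$ of bounded treewidth in which exponential size is needed. We show that their example is the only obstruction. **The metrics of a graph class have furthest neighbor coresets of size $\mathrm{poly}(1/\varepsilon)$ if and only if the class excludes some $W_t$ as a minor.** Every other class needs size $2^{\Omega(1/\varepsilon)}$.

The same condition gives $k$-center coresets of size $(2k/\varepsilon)^{O(k)}$. For planar graphs, their exponent was $2^{O(k)}$, and an exponent linear in $k$ is necessary. The proof uses neither embeddings nor the graph minor structure theorem.

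We obtain two further characterizations:

1. The $\varepsilon$-scatter dimension is polynomial in $1/\varepsilon$ exactly when the class excludes one of the planar graphs $W_t^-$ constructed by Sokołowski.
2. There are $k$-center coresets of size polynomial in both $k$ and $1/\varepsilon$ exactly when the class has bounded pathwidth.

## 1 Introduction

**Furthest neighbor and $k$-center.** A coreset replaces a point set by a small subset that gives almost the same answer to every query. We study queries that ask for the point furthest from a given set of centers.

**Definition 1.1 (Coreset).** Let $P$ be a set of points in a finite metric space $(V,d)$, and let $\varepsilon\in(0,1)$. A set $Q\subseteq P$ is a *$k$-center $\varepsilon$-coreset* if every nonempty $X\subseteq V$ with $|X|\le k$ satisfies
$$\max_{p\in Q}d(p,X)\ge(1-\varepsilon)\max_{p\in P}d(p,X).$$
For $k=1$ we call $Q$ a *furthest neighbor $\varepsilon$-coreset*.

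For a graph class $\mathcal G$, a *$\mathcal G$-metric* is the shortest-path metric of a component of a graph in $\mathcal G$, with arbitrary positive edge lengths. Bourneuf and Pilipczuk [4] proved that if $\mathcal G$ excludes a minor, then $\mathcal G$-metrics have coresets of size $O(k)^{\mathrm{poly}(1/\varepsilon)}$. For furthest neighbor, polynomial size was obtained in simple polygons by de Berg and Theocharous [2], and then in planar and bounded-genus metrics by Kluk et al. [9].

The latter paper also shows that polynomial size fails for $K_5$-minor-free graphs and for bounded treewidth. It asks how far the polynomial bound extends, and suggests that a topological proof is probably unavoidable. We determine all classes to which the bound extends.

**Structural invariants of metric spaces.** The following configurations control the problem.

**Definition 1.2 (Semi-ladders and comatchings).** Let $(p_i,X_i)_{i=1}^n$ be a sequence in which each $p_i$ is a point and each $X_i$ is a $k$-tuple of points. It is a *$(k,\varepsilon)$-semi-ladder* of size $n$ if, for some $R>0$,
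$$d(p_i,X_i)>R\quad\text{for all }i,\qquad d(p_i,X_j)\le(1-\varepsilon)R\quad\text{for all }i<j.$$
It is a *$(k,\varepsilon)$-comatching* if the second inequality holds for all $i\ne j$.

A coreset for the points $p_i$ of a comatching must contain all of them. Conversely, Kluk et al. turn bounds on comatchings into coresets (Theorem 3.2 below).

The largest size of a $(1,\varepsilon)$-semi-ladder is the *$\varepsilon$-scatter dimension* of Abbasi et al. [1]. It governs the running time of their approximation schemes for clustering. It is bounded in minor-free metrics [4], and at large scales in fat-minor-free metrics [8]. Its unweighted counterpart was studied in [7, 11].

### 1.1 Our main results

For every word $\sigma\in\{1,2\}^*$ of length at most $t$, take two vertices $\mathsf a_\sigma,\mathsf b_\sigma$. The graph $W_t$ has the following edges for every $\sigma$ of length less than $t$:

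- the *tree edges* $\mathsf a_\sigma\mathsf a_{\sigma c}$ and $\mathsf b_\sigma\mathsf b_{\sigma c}$, for $c\in\{1,2\}$;
- the *cross edges* $\mathsf a_{\sigma1}\mathsf b_{\sigma2}$ and $\mathsf a_{\sigma2}\mathsf b_{\sigma1}$.

The two vertices indexed by the empty word are the *roots*. Deleting all edges $\mathsf a_{\sigma2}\mathsf b_{\sigma1}$ gives the graph $W_t^-$. Both graphs have $2^{t+2}-2$ vertices.

These are known lower-bound examples. The graph $W_t$ is from [9], and $W_t^-$ is the planar example of [11] with subdivisions suppressed. A class *excludes* $H$ if none of its graphs has $H$ as a minor.

**Theorem 1.3 (Dichotomy for coresets).** *Let $\mathcal G$ be any class of graphs.*

1. *Suppose $\mathcal G$ excludes $W_t$ for some $t\ge1$. Then for all $k$ and $\varepsilon$, every point set in a $\mathcal G$-metric has a $k$-center $\varepsilon$-coreset of size at most $(2k/\varepsilon)^{Ck}$, where $C=2^{O(t)}$. For fixed $k$ it can be computed in polynomial time.*
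2. *Otherwise, for every $\varepsilon$ there is a point set in a $\mathcal G$-metric whose furthest neighbor $\varepsilon$-coresets all have size at least $2^{\lfloor1/(4\varepsilon)\rfloor}$.*

Thus no class has a growth rate between polynomial and exponential. Moreover, polynomial coresets for one center imply polynomial coresets for every fixed number of centers.

The upper bound follows from our main technical result, which says that the two known constructions are unavoidable.

**Theorem 1.4 (Unavoidable minors).** *For every $t\ge1$ there is $C=2^{O(t)}$ with the following property. An edge-weighted graph with a $(k,\varepsilon)$-comatching of size greater than $(2k/\varepsilon)^{Ck}$ has a $W_t$ minor. One with a $(k,\varepsilon)$-semi-ladder of that size has a $W_t^-$ minor.*

Both features of the exponent in Theorem 1.3 are necessary. Proposition 8.3 shows that $C$ must be exponential in $t$. The planar examples of [9, Theorem 1.13] force the exponent of $1/\varepsilon$ to be at least $k$. The upper bound of [9] for planar and bounded-genus metrics has exponent $2^{O(k)}$.

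Theorem 1.3 is easy to apply. The graph $W_3$ has a $K_{3,3}$ minor [9], and $W_t$ contains $2^{t-3}$ disjoint copies of $W_3$. This gives the following.

**Corollary 1.5.** *The $H$-minor-free metrics have furthest neighbor coresets of size $\mathrm{poly}(1/\varepsilon)$ if and only if $H$ is a minor of some $W_t$. In particular, such coresets exist in every class that excludes a disjoint union of copies of $K_{3,3}$.*

The last statement covers planar graphs, $K_{3,3}$-minor-free graphs, and graphs that have bounded genus after deleting boundedly many vertices. We do not optimize the exponent for particular classes. The dependence on the genus in [9] is better than the one given by our general theorem.

### 1.2 Other results

**Theorem 1.6 (Dichotomy for scatter dimension).** *If $\mathcal G$ excludes $W_t^-$, then $\mathcal G$-metrics have $\varepsilon$-scatter dimension at most $(2/\varepsilon)^{2^{O(t)}}$. If $\mathcal G$ excludes no $W_t^-$, then for every $\varepsilon$ some $\mathcal G$-metric has $\varepsilon$-scatter dimension at least $2^{\lfloor1/(4\varepsilon)\rfloor}$.*

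For example, $W_3^-$ has a $K_4$ minor, so graphs of treewidth two have polynomial scatter dimension.

Sokołowski [11] asked which classes of unweighted graphs have distance-$r$ semi-ladders of size only polynomial in $r$. Theorem 1.6 answers the edge-weighted version for all classes. Its lower bound uses integer lengths, so it also answers the original question for classes closed under minors and subdivisions.

**Theorem 1.7 (Fully polynomial coresets).** *The $\mathcal G$-metrics have $k$-center $\varepsilon$-coresets of size $\mathrm{poly}(k/\varepsilon)$ if and only if $\mathcal G$ has bounded pathwidth. For pathwidth $w\ge1$, size $(2k/\varepsilon)^{O(w^2)}$ suffices.*

| Quantity | Polynomial in | Exactly when the class excludes |
|---|---|---|
| Furthest neighbor coreset | $1/\varepsilon$ | some $W_t$ |
| $k$-center coreset, for any fixed $k$ | $1/\varepsilon$ | some $W_t$ |
| Scatter dimension | $1/\varepsilon$ | some $W_t^-$ |
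| $k$-center coreset | $k$ and $1/\varepsilon$ | some tree |

### 1.3 Organization of the paper

Section 2 outlines the argument, and Section 3 fixes notation. Sections 4 and 5 develop the tools, which Section 6 uses to prove Theorem 1.4. Section 7 treats bounded pathwidth. Section 8 gives the lower bounds and completes the remaining theorems.

## 2 Overview of the Proof of Theorem 1.4

Consider a large comatching with $k=1$ and $R=1$. We may assume that the graph excludes a fixed clique, since otherwise it already contains $W_t$.

**Zones and hubs.** The *zone* of a set of indices consists of the vertices on short routes between its terminals. After discarding all but a $\mathrm{poly}(\varepsilon)$ fraction of the indices, the zone avoids any prescribed collection of a few short paths. This is a form of the separation lemma of [9].

At a similar cost we find two groups of indices and two *hubs*. One hub carries short routes from the first group to the second, and the other carries short routes back. These routes will give the two cross edges at a node of $W_t$.

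**Uncrossing without a plane.** To obtain the two trees, we need the paths from the points $p_i$ to a hub $a$ to avoid the paths from a hub $b$ to the points $X_j$. In [9], intersections of this kind are analyzed using the embedding. We use the potential
$$\phi(u)=d(u,a)-d(u,b).$$

Group the indices by where their paths first reach heavily used vertices. Label each group by the potential of one intersection inside it. Two groups whose paths meet at a heavily used vertex must have different labels. There are only $O(1/\varepsilon)$ labels, so we find a large set of indices with few intersections. This step works in every graph.

**Building the minor.** We recurse in the two groups, one after the other. The first model avoids the vertices heavily used by the second group, so it blocks few indices of that group. The second model is then built in a zone that avoids the first.

For $k>1$, we must also connect the $k$ points of a tuple within its zone. If this is impossible, many indices form a comatching with $k-1$ centers. Each additional center therefore costs one polynomial factor.

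## 3 Preliminaries

A *model* of $H$ in $G$ assigns disjoint connected *branch sets* to the vertices of $H$, so that adjacent vertices receive sets joined by an edge. We identify paths and tuples with their vertex sets when convenient.

### 3.1 VC-dimension and coresets

**Theorem 3.1 ([5, 6]; see [9, Section 3.1] for the weighted statement).** *The balls of an edge-weighted $K_h$-minor-free graph form a set system of VC-dimension at most $h-1$.*

By the Sauer–Shelah lemma, these balls have at most $(N+1)^h$ distinct intersections with a set of $N$ vertices.

**Theorem 3.2 ([9, Theorem 1.14 and Remark 1]).** *Suppose that the balls of an $n$-point metric have VC-dimension at most $h$, and that its $(k,\varepsilon^2/4)$-comatchings have size at most $L$, where $L\ge2$. Then every point set has a $k$-center $\varepsilon$-coreset of size $O(hk\log(2k)\,\varepsilon^{-2}L\log L)$. It can be computed in time $n^{O(k)}$.*

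### 3.2 The setting

Throughout Sections 4–7, $G$ is a connected edge-weighted $K_h$-minor-free graph with $h\ge3$, and $(p_i,X_i)_{i=1}^n$ is a $(k,\varepsilon)$-semi-ladder in $G$. We write $X_i^c$ for the $c$-th point of $X_i$. The letters $I,J$ denote nonempty sets of indices.

Scale the lengths so that $R=1$, and put
$$\delta=\varepsilon/100,\qquad q=\lfloor1/\delta\rfloor+1.$$
Then $q>100$, and
$$d(p_i,X_i)>1,\qquad d(p_i,X_j)\le1-100\delta\quad(i<j).\tag{1}$$
We treat two cases together. In the *two-way case* the sequence is a comatching, and the second inequality holds for all $i\ne j$. In the *one-way case* we use only (1).

A small generic decrease of the edge lengths preserves these inequalities and makes shortest paths and nearest vertices unique. Let $[u,v]$ be the shortest path from $u$ to $v$. Let $[u,X]$ be the shortest path from $u$ to the nearest vertex of $X$. Two shortest paths with a common end intersect in a segment at that end.

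A path is *short* if its length is at most $1$. A vertex set is *$m$-small* if it is covered by at most $m$ balls of radius $\delta$. Every short path is $q$-small. The *zone* of $I$ is
$$Z(I)=\{u:\ d(p_i,u)+d(u,X_j)\le1-90\delta\text{ for some }i,j\in I\}.$$
Note that $Z(J)\subseteq Z(I)$ whenever $J\subseteq I$.

## 4 Separation Toolbox

### 4.1 Avoiding a small set

The first lemma adapts the distance-profile argument of [9].

**Lemma 4.1 (Avoidance).** *For every $I$ and $Y\subseteq V(G)$, there is $J\subseteq I$ with $|J|\ge|I|/(q|Y|+1)^h$ such that no vertex of $Z(J)$ is within distance $6\delta$ of $Y$. In particular, $Z(J)$ can be made disjoint from a given $m$-small set, with $|J|\ge|I|/(qm+1)^h$.*

*Proof.* For each $y\in Y$ and $s\in\{1,\ldots,q\}$, attach a new leaf to $y$ by an edge of length $2-s\delta$. The graph remains $K_h$-minor-free. This leaf belongs to the ball of radius $2$ around $p_i$ exactly when $d(p_i,y)\le s\delta$.

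By Theorem 3.1, there is a set $J$ of the stated size whose balls all contain the same new leaves. For $i,j\in J$ and $y\in Y$ with $d(p_i,y)\le1$, we then have $d(p_j,y)\le d(p_i,y)+\delta$.

If $y\in Y$ is within distance $6\delta$ of $Z(J)$, then $d(p_i,y)+d(y,X_j)\le1-78\delta$ for some $i,j\in J$. Hence $d(p_j,X_j)\le1-77\delta$, contradicting (1). ∎

### 4.2 Heavy vertices

Let $(S_i)_{i\in I}$ be a family of vertex sets, and let $\theta\in(0,1)$. A vertex $u$ is *heavy* if $d(u,S_i)\le2\delta$ for more than $\theta|I|$ indices $i$. Otherwise it is *light*.

**Lemma 4.2.** *Suppose that every $S_i$ is $m$-small.*

1. *There is a set $Y$ of size at most $m/\theta$ such that every heavy vertex is within distance $6\delta$ of $Y$.*
2. *For every $m'$-small set $S$, at most $m'\theta|I|$ of the intersections $S\cap S_i$ contain a light vertex.*

*Proof.* Let $Y$ be a maximal set of heavy vertices at pairwise distances greater than $6\delta$. Each ball of radius $\delta$ is within distance $2\delta$ of at most one vertex of $Y$. Thus each $S_i$ is within distance $2\delta$ of at most $m$ such vertices. Double counting gives $|Y|\theta|I|\le m|I|$.

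For the second statement, consider a ball of radius $\delta$ that contains a light vertex $u$. Every $S_i$ meeting this ball has $d(u,S_i)\le2\delta$, so there are at most $\theta|I|$ such indices. Sum over the balls covering $S$. ∎

Taking $\theta=1/(4m')$ and applying Lemma 4.1 to $Y$ gives the following.

**Corollary 4.3 (Shielding).** *Let $(S_j)_{j\in J}$ be $m$-small sets, and let $m'\ge1$. Every $I$ has a subset $I'$ with $|I'|\ge|I|/(4qmm'+1)^h$ such that each $m'$-small subset of $Z(I')$ meets at most $|J|/4$ of the sets $S_j$.*

### 4.3 Hubs

A vertex $z$ is a *hub from $J_1$ to $J_2$* if
$$d(p_i,z)+d(z,X_j)\le1-97\delta\qquad\text{for all }i\in J_1,\ j\in J_2.$$
Put $\gamma=1/(k^{h^2}h^4q^2)$. The next proof follows the idea of Biswal, Lee and Rao [3] that an excluded minor forces many routes to intersect.

**Lemma 4.4 (Hubs).** *Suppose that $d(p_i,X_j)\le1-100\delta$ for all $i\in I_1$ and $j\in I_2$. Then there are sets $J_r\subseteq I_r$ with $|J_r|\ge\gamma|I_r|$, for $r=1,2$, and a hub from $J_1$ to $J_2$.*

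*Proof.* We first show that, for any vertices $u_1,\ldots,u_h,v_1,\ldots,v_h$, two paths $[u_r,v_s]$ and $[u_{r'},v_{s'}]$ with $r\ne r'$ and $s\ne s'$ intersect.

Suppose not. Let $V_s$ consist of the vertices lying on at least two of the paths $[u_1,v_s],\ldots,[u_h,v_s]$. Such a vertex lies on no path $[u_r,v_{s'}]$ with $s'\ne s$. Hence $V_s$ meets $[u_r,v_s]$ in a nonempty final segment that omits $u_r$. Let $U_r$ be the union, over all $s$, of the remaining initial segments.

All the sets $U_r$ and $V_s$ are connected. A vertex in both $U_r$ and $U_{r'}$ would lie on two paths with the same second index $s$, and so would belong to $V_s$. It follows that the sets are pairwise disjoint. They form a model of $K_{h,h}$, which has a $K_h$ minor. This is a contradiction.

Now give each pair $(i,j)\in I_1\times I_2$ a color $c$ with $d(p_i,X_j^c)\le1-100\delta$, and let $\pi_{ij}=[p_i,X_j^c]$. Some color appears on at least a $1/k$ fraction of the pairs. Sample $h$ indices from each of $I_1$ and $I_2$, uniformly and independently. By two applications of Jensen's inequality, all $h^2$ sampled pairs have this color with probability at least $k^{-h^2}$.

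The first part of the proof and a union bound over positions now show that the paths of two independent random pairs intersect with probability at least $k^{-h^2}h^{-4}$. So some short path meets at least this fraction of the paths $\pi_{ij}$.

Cover that path by $q$ balls of radius $\delta$, and let $z$ be the center of a ball met most often. Each pair whose path meets this ball satisfies
$$d(p_i,z)+d(z,X_j)\le1-98\delta.$$
Keep at least a $1/q$ fraction of these pairs for which the values $d(p_i,z)$ differ by at most $\delta$. At least $\gamma|I_1||I_2|$ pairs remain. Their two projections are the required sets $J_1$ and $J_2$. ∎

To *split* a set $I$ with $|I|\ge2$, we apply Lemma 4.4 to its earlier and later halves. This gives two subsets of size at least $\gamma|I|/3$ and a hub from the first to the second.

### 4.4 Links

If $k=1$, put $\ell=1$. Otherwise, let $\ell$ be an upper bound on the size of $(k-1,\varepsilon)$-comatchings in $G$ in the two-way case, and of $(k-1,\varepsilon)$-semi-ladders in the one-way case.

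**Lemma 4.5 (Links).** *If $|I|>k^2\ell+1$, then there are $y\in I$ and a connected set $\Lambda$ with $X_y\subseteq\Lambda\subseteq Z(I)$ that is a union of $2k$ short paths.*

*Proof.* Apply (1) to the last index of $I$. Its tuple contains a vertex $v$ such that $d(p_i,v)\le1-100\delta$ for all $i$ in a set $I'\subseteq I$ of size greater than $k\ell$.

For each coordinate $c$, let
$$N_c=\{j\in I':\ d(p_i,X_j^c)>1-100\delta\text{ for all }i\in I'\}.$$
If $k>1$, deleting coordinate $c$ turns $N_c$ into a configuration of the same kind with $k-1$ centers. If $k=1$, then $|N_c|\le1$ by (1). In both cases $|N_c|\le\ell$.

Choose $y\in I'$ outside all the sets $N_c$. For each $c$, pick $i_c\in I'$ with $d(p_{i_c},X_y^c)\le1-100\delta$. Take
$$\Lambda=\bigcup_{c=1}^k\bigl([p_{i_c},X_y^c]\cup[p_{i_c},v]\bigr).\qquad∎$$

## 5 Uncrossing Without an Embedding

### 5.1 Frames

A *frame* for $I$ is a pair $(\mathcal E,\mathcal F)$ of possibly empty vertex sets, whose elements are called *exits* and *entries*. For every $i\in I$, we require $d(p_i,a)\le1$ for each exit $a$ and $d(b,X_i)\le1$ for each entry $b$. We also require
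$$d(p_i,a)+d(b,X_i)\le d(a,b)+1-90\delta\qquad(a\in\mathcal E,\ b\in\mathcal F).\tag{2}$$
Write
$$\operatorname{out}(i)=\bigcup_{a\in\mathcal E}[p_i,a],\qquad\operatorname{in}(i)=\bigcup_{b\in\mathcal F}[b,X_i].$$
Indices $i,j$ *conflict* if $\operatorname{out}(i)$ meets $\operatorname{in}(j)$, or $\operatorname{out}(j)$ meets $\operatorname{in}(i)$. By (1) and (2), no index conflicts with itself.

The set $I$ is *level* if, for each exit $a$, the values $d(p_i,a)$ differ by at most $\delta$, and the same holds for the values $d(b,X_i)$ at each entry $b$. We can pass to a level subset at the cost of a factor $q^{|\mathcal E|+|\mathcal F|}$. In a level set, the triangle inequality gives, for all $i,j\in I$,
$$\begin{aligned}d(p_i,u)&\le d(p_j,u)+\delta&&\text{if }u\in\operatorname{out}(i),\\ d(u,X_i)&\le d(u,X_j)+\delta&&\text{if }u\in\operatorname{in}(i).\end{aligned}\tag{3}$$

**Lemma 5.1.** *Let $I$ be level for a frame $(\mathcal E,\mathcal F)$. Let $z$ be a hub from $J_1\subseteq I$ to $J_2\subseteq I$, and let $i\in J_1$ and $j\in J_2$.*

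1. *The pair $(\mathcal E\cup\{z\},\mathcal F)$ is a frame for $J_1$, and $(\mathcal E,\mathcal F\cup\{z\})$ is a frame for $J_2$.*
2. *The path $[p_i,z]$ avoids $\operatorname{out}(j)$, and $[z,X_j]$ avoids $\operatorname{in}(i)$. Here $\operatorname{out}$ and $\operatorname{in}$ refer to $(\mathcal E,\mathcal F)$.*

*Suppose also that $z'$ is a hub from $J_2$ to $J_1$.*

3. *The pair $(\mathcal E\cup\{z\},\mathcal F\cup\{z'\})$ is a frame for $J_1$, and $(\mathcal E\cup\{z'\},\mathcal F\cup\{z\})$ is a frame for $J_2$.*
4. *We have $[p_i,z]\cap[p_j,z']=\emptyset$ and $[z,X_j]\cap[z',X_i]=\emptyset$.*

*Proof.* For an entry $b$, we have $d(b,X_i)\le d(b,z)+d(z,X_j)+\delta$. Hence
$$d(p_i,z)+d(b,X_i)\le d(z,b)+1-96\delta.$$
The calculation for exits is symmetric. This proves statement 1.

If $u\in[p_i,z]\cap\operatorname{out}(j)$, then (3) gives
$$d(p_j,X_j)\le d(p_i,u)+\delta+d(u,z)+d(z,X_j)<1,$$
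contradicting (1). Symmetrically, a vertex of $[z,X_j]\cap\operatorname{in}(i)$ would give $d(p_i,X_i)<1$. This proves statement 2.

With two hubs, we have
$$d(p_i,z)+d(z,X_j)+d(p_j,z')+d(z',X_i)\le2-194\delta.\tag{4}$$
Subtracting $d(p_j,z')+d(z',z)+d(z,X_j)>1$ gives (2) for the index $i$, exit $z$ and entry $z'$. Statement 3 now follows from statement 1 and symmetry.

Finally, if either intersection in statement 4 were nonempty, we could exchange the two routes in (4) at a common vertex. This would give $d(p_i,X_i)+d(p_j,X_j)<2$, contradicting (1). ∎

### 5.2 The uncrossing lemma

**Lemma 5.2 (Uncrossing).** *There is an absolute constant $c$ with the following property. Given a frame for $I$ with at most three exits and three entries, and $\eta\in(0,1)$, there is $J\subseteq I$ with $|J|\ge(\eta/q)^c|I|$ in which every index conflicts with at most $\eta|J|$ others.*

*Proof.* First consider one exit $a$ and one entry $b$. Put $\pi_i=[p_i,a]$ and $\rho_i=[b,X_i]$. Define *$\pi$-heavy* and *$\rho$-heavy* vertices for these two families, using the threshold
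$$\theta=\eta/(32q^2).$$
In particular, $a$ is $\pi$-heavy and $b$ is $\rho$-heavy.

**Cells.** Let $u_i$ be the $\pi$-heavy vertex of $\pi_i$ furthest from $a$. Let $v_i$ be the $\rho$-heavy vertex of $\rho_i$ furthest from $b$. By Lemma 4.2, we can partition $I$ into at most $(q/\theta)^2$ *cells* such that, within each cell,
$$d(u_i,u_j)\le12\delta,\qquad d(v_i,v_j)\le12\delta.$$

Let $i,j$ belong to one cell. If $w$ lies on $\pi_i$ between $u_i$ and $a$, and $r$ lies on $\pi_j$ between $p_j$ and $u_j$, then
$$d(r,w)\le d(r,a)-d(w,a)+24\delta.\tag{5}$$
To see this, travel from $r$ to $w$ through $u_j$ and $u_i$, and use $d(u_i,a)\le d(u_j,a)+12\delta$. The symmetric inequality holds for the paths $\rho_i,\rho_j$ and the vertex $b$.

If at least half of the indices belong to cells with no internal conflict, one such cell has size at least
$$\frac{\theta^2|I|}{2q^2}\ge\frac{\eta^2|I|}{q^8},$$
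and we take it as $J$. We may therefore assume that at least half belong to cells with a conflict.

**Labels.** In each cell $C$ with a conflict, choose indices $l,m\in C$ and a vertex $r_C\in\pi_l\cap\rho_m$. Put $\phi(u)=d(u,a)-d(u,b)$.

**Claim.** *Let $i\in C$. Every $\pi$-heavy vertex $w\in\pi_i$ satisfies $\phi(w)<\phi(r_C)-42\delta$. Every $\rho$-heavy vertex $w\in\rho_i$ satisfies $\phi(w)>\phi(r_C)+42\delta$.*

*Proof of the claim.* Write $r=r_C$. Since $r\in\rho_m$, we have $d(r,X_m)=d(b,X_m)-d(r,b)$.

Suppose that $r$ lies on $\pi_l$ between $u_l$ and $a$. Applying (5) to the vertices $p_m$ and $r$, and then using (2), gives
$$d(p_m,X_m)\le d(p_m,a)+d(b,X_m)-d(r,a)-d(r,b)+24\delta\le1-66\delta.$$
This is impossible, so $r$ lies between $p_l$ and $u_l$.

A $\pi$-heavy vertex $w\in\pi_i$ lies between $u_i$ and $a$. We can therefore apply (5) to both $d(p_m,w)$ and $d(r,w)$:
$$\begin{aligned}1&<d(p_m,w)+d(w,r)+d(r,X_m)\\&\le d(p_m,a)+d(b,X_m)-2d(w,a)+\phi(r)+48\delta\\&\le1-42\delta+d(a,b)-2d(w,a)+\phi(r)\\&\le1-42\delta-\phi(w)+\phi(r).\end{aligned}$$
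This proves the first assertion. For the second, exchange the roles of $(p,a,\pi,m)$ and $(X,b,\rho,l)$, which changes the sign of $\phi$. ∎

**Counting conflicts.** The values $\phi(r_C)$ lie in $[-1,1]$. Hence there is a union $J'$ of cells with $|J'|\ge|I|/(2q)$ whose values differ by at most $2\delta$. By the claim, for $i,j\in J'$, no vertex of $\pi_i\cap\rho_j$ is both $\pi$-heavy and $\rho$-heavy.

By Lemma 4.2, each $\rho_j$ meets at most $q\theta|I|$ paths $\pi_i$ in a $\pi$-light vertex. The symmetric bound holds for each $\pi_i$. Thus the conflict graph on $J'$ has at most $2q\theta|I||J'|$ edges.

Let $J$ consist of its vertices of degree at most $8q\theta|I|$. Then
$$|J|\ge\frac{|J'|}2\ge\frac{|I|}{4q},\qquad 8q\theta|I|\le32q^2\theta|J|=\eta|J|.$$
This proves the lemma for one exit–entry pair, with exponent $c_1=8$.

**Several pairs.** Suppose that $s-1$ exit–entry pairs can be handled with exponent $c_{s-1}$. Given $s$ pairs, handle the first with parameter
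$$(\eta/2)\bigl(\eta/(2q)\bigr)^{c_{s-1}}.$$
Within the resulting set, handle the other pairs with parameter $\eta/2$. In the final set $J$, each of the two stages accounts for at most $\eta|J|/2$ conflicts per index. Moreover, $|J|\ge(\eta/q)^{c_s}|I|$ for a constant $c_s$. There are at most nine pairs, so the lemma follows. ∎

## 6 Building the Minor: Proof of Theorem 1.4

Fix $t\ge1$ and put $h=2^{t+2}-2$. Let $H_s=W_s$ in the two-way case and $H_s=W_s^-$ in the one-way case. Put
$$m_s=16kq(2^{s+1}-1).$$

**Definition 6.1 (Gadget).** Given a frame for $I$, an *$s$-gadget* consists of indices $x,y\in I$ and a model of $H_s$. The branch sets $A$ and $B$ of its two roots $\mathsf a$ and $\mathsf b$ satisfy $p_x\in A$ and $X_y\subseteq B$. Writing $D$ for the union of all branch sets, we require:

- **(G1)** $D$ is an $m_s$-small subset of $Z(I)$;
- **(G2)** $\operatorname{out}(x)\cap\operatorname{in}(y)=\emptyset$;
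- **(G3)** $\operatorname{out}(x)\cap D\subseteq A$ and $\operatorname{in}(y)\cap D\subseteq B$.

**Proposition 6.2.** *There is $M=(hkq)^{O(h^2)}$ such that the following holds for $0\le s\le t$. If $(\mathcal E,\mathcal F)$ is a frame for $I$ with at most two exits and two entries, and $|I|\ge M^{s+1}\ell$, then there is an $s$-gadget.*

*Proof.* We use induction on $s$. Call a subset *large* if it retains a fraction at least $(hkq)^{-O(h^2)}$, with an absolute constant in the exponent.

We will pass to large subsets a bounded number of times. Since $m_s\le32hkq$, the losses can be bounded independently of $s$ and $M$. Choose $M$ so that every index set retained below has size at least $(k^2+2)|I|/M$. Then splitting, Lemma 4.5 and the induction hypothesis apply whenever we use them.

**Step 1: a new exit and a new entry.** Pass to a large level subset $I_0\subseteq I$ and split it. Call the hub $e$ and keep the earlier part. By Lemma 5.1, $(\mathcal E\cup\{e\},\mathcal F)$ is a frame for this part.

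Pass to a large level subset for the new frame and split again. Call the hub $f$ and keep the later part $I_1$. Then $(\mathcal E\cup\{e\},\mathcal F\cup\{f\})$ is a frame for $I_1$. The two parts we did not keep supply indices $i^+,i^-\in I$ such that, for all $j\in I_1$,
$$\begin{aligned}d(p_j,e)+d(e,X_{i^+})&\le1-97\delta,\\ d(p_{i^-},f)+d(f,X_j)&\le1-97\delta.\end{aligned}\tag{6}$$
In particular, $[p_j,e]$ and $[f,X_j]$ lie in $Z(I)$.

**Step 2: choosing the roots.** Apply Lemma 5.2 to the enlarged frame with $\eta=1/8$, obtaining a large set $I_2\subseteq I_1$. Choose $x\in I_2$ and put
$$U=\bigcup_{a\in\mathcal E\cup\{e\}}[p_x,a].$$

Start with the indices of $I_2$ that do not conflict with $x$. By Lemma 4.1, pass to a large subset whose zone avoids $U$. Shield this subset, using Corollary 4.3 with the family $([p_j,e])_{j\in I_2}$ and $m'=2kq$.

Lemma 4.5 now gives an index $y$ and a connected set $\Lambda\supseteq X_y$. The set $\Lambda$ lies in $Z(I)$, avoids $U$, and meets at most $|I_2|/4$ of the paths $[p_j,e]$. Put
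$$U'=\Lambda\cup\bigcup_{b\in\mathcal F\cup\{f\}}[b,X_y].$$
Since $x$ and $y$ do not conflict, $U\cap U'=\emptyset$. This proves (G2), where $\operatorname{out}$ and $\operatorname{in}$ refer to the original frame.

If $s=0$, the sets $A=\{p_x\}$ and $B=\Lambda$ complete the gadget. Assume from now on that $s\ge1$.

Discard the indices $j\in I_2$ that conflict with $x$ or $y$, and those for which $[p_j,e]$ meets $\Lambda$. At least half of $I_2$ remains. Every remaining index satisfies
$$[p_j,e]\cap U'=\emptyset,\qquad[f,X_j]\cap U=\emptyset.\tag{7}$$

**Step 3: two groups.** Apply Lemma 4.1, pass to a level subset, and apply Lemma 5.2 to the frame $(\{e\},\{f\})$. We obtain a large set $J$ of remaining indices with these properties:

- $Z(J)$ avoids $U\cup U'$;
- $J$ is level for $(\{e\},\{f\})$;
- for this frame, each index of $J$ conflicts with at most $\gamma^2|J|/24$ others.

Split $J$ to obtain $J_1,J_2$ and a hub $z$ from $J_1$ to $J_2$. In the two-way case, apply Lemma 4.4 once more in the opposite direction. After shrinking both sets, this gives a hub $z'$ from $J_2$ to $J_1$. In either case, $|J_1|,|J_2|\ge\gamma^2|J|/3$.

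By Lemma 5.1, the pairs
$$(\{e,z\},\{f,z'\})\qquad\text{and}\qquad(\{e,z'\},\{f,z\})$$
are frames for $J_1$ and $J_2$, respectively. In the one-way case, omit $z'$ and everything involving it, here and below. Write $\operatorname{out}_r$ and $\operatorname{in}_r$ for the path unions of the frame for $J_r$.

**Step 4: recursion.** Shield $J_1$ using the $4q$-small sets $\operatorname{out}_2(j)\cup\operatorname{in}_2(j)$ for $j\in J_2$, with $m'=m_{s-1}$. By induction, the resulting set has an $(s-1)$-gadget. Denote its indices by $x_1,y_1$, its root branch sets by $A_1,B_1$, and the union of its branch sets by $D_1$.

Discard from $J_2$ every $j$ for which $\operatorname{out}_2(j)\cup\operatorname{in}_2(j)$ meets $D_1$. Also discard those that conflict with $x_1$ or $y_1$ for the frame $(\{e\},\{f\})$. Each of these two operations removes at most $|J_2|/4$ indices.

Pass to a large subset of the rest whose zone avoids
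$$D_1\cup\operatorname{out}_1(x_1)\cup\operatorname{in}_1(y_1).$$
Induction gives a second gadget, with corresponding data $x_2,y_2,A_2,B_2,D_2$. By construction, each $D_r$ avoids both the model and the two path unions of the other gadget.

**Step 5: the connecting paths.** For $r=1,2$, define
$$E_r=[p_{x_r},e],\qquad F_r=[f,X_{y_r}].$$
Also define the connected sets
$$K=[p_{x_1},z]\cup[z,X_{y_2}],\qquad K'=[p_{x_2},z']\cup[z',X_{y_1}].$$
We record their possible intersections.

**(i)** *The sets $D_1,D_2,U,U'$ are pairwise disjoint.* This follows from Steps 2 and 4, together with $D_r\subseteq Z(J)$.

**(ii)** *Each $E_r$ avoids $F_1\cup F_2\cup U'$, and each $F_r$ avoids $U$.* For $E_r\cap F_r$, use (G2). For $E_r\cap F_{3-r}$, use the removal of conflicts in Step 4. The rest is (7).

**(iii)** *The path $E_r$ meets $D_1\cup D_2$ only in $A_r$, and $F_r$ meets it only in $B_r$. The set $K$ meets it only in $A_1\cup B_2$, and $K'$ only in $A_2\cup B_1$.* These statements follow from (G3) and Step 4.

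**(iv)** *The set $K$ avoids $U\cup U'\cup E_2\cup F_1\cup K'$. Symmetrically, $K'$ avoids $U\cup U'\cup E_1\cup F_2$.* Indeed, $K\subseteq Z(J)$, so $K$ avoids $U\cup U'$. The table gives the reason for each remaining disjointness.

| | $E_2$ | $F_1$ | $[p_{x_2},z']$ | $[z',X_{y_1}]$ |
|---|---|---|---|---|
| $[p_{x_1},z]$ | Lemma 5.1(2) | (G2), gadget 1 | Lemma 5.1(4) | (G2), gadget 1 |
| $[z,X_{y_2}]$ | (G2), gadget 2 | Lemma 5.1(2) | (G2), gadget 2 | Lemma 5.1(4) |

**Step 6: the branch sets.** Let $A$ be the union of the following sets:

- $[p_x,e]$ and $E_1\cap E_2$;
- for each $a\in\mathcal E$ such that $[p_x,a]$ meets $E_1\cup E_2$, the segment of $[p_x,a]$ from $p_x$ to its last vertex in $E_1\cup E_2$.

Similarly, let $B$ be the union of:

- $\Lambda$, $[f,X_y]$ and $F_1\cap F_2$;
- for each $b\in\mathcal F$ such that $[b,X_y]$ meets $F_1\cup F_2$, the segment of $[b,X_y]$ from its first vertex in $F_1\cup F_2$ to its end in $X_y$.

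The intersections $E_1\cap E_2$ and $F_1\cap F_2$ are paths containing $e$ and $f$, respectively. So $A$ and $B$ are connected. Moreover,
$$A\subseteq U\cup(E_1\cap E_2),\qquad B\subseteq U'\cup(F_1\cap F_2).$$
By (i)–(iv), they are disjoint from each other and from $D_1\cup D_2\cup K\cup K'$.

Follow $E_r$ from $p_{x_r}$ until just before it first reaches $A$, and add this segment to $A_r$. Likewise, follow $F_r$ from its end in $X_{y_r}$ until just before it reaches $B$, and add this segment to $B_r$. The four segments are pairwise disjoint by (ii) and because $E_1\cap E_2\subseteq A$ and $F_1\cap F_2\subseteq B$. By (ii) and (iii), none meets another branch set. Now $A$ is adjacent to $A_1$ and $A_2$, and $B$ is adjacent to $B_1$ and $B_2$.

By (iii) and (iv), the connected set $K$ meets exactly two branch sets, namely the enlarged $A_1$ and $B_2$. Take a minimal path between them inside $K$ and add its interior to $A_1$. In the two-way case, use $K'$ in the same way to join $A_2$ to $B_1$. Since $K\cap K'=\emptyset$, the branch sets remain disjoint. We have built a model of $H_s$ with root branch sets $A$ and $B$.

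**Step 7: the invariants.** Let $D$ be the union of the new model. The set $\operatorname{out}(x)\subseteq U$ avoids $U'$, $F_1$, $F_2$, $K$, $K'$, $D_1$ and $D_2$. Its intersection with $E_1\cup E_2$ is contained in $A$ by definition. Thus $\operatorname{out}(x)\cap D\subseteq A$. The argument for $\operatorname{in}(y)$ is symmetric, so (G3) holds.

The set $D$ is covered by $D_1$, $D_2$ and at most $2k+14$ short paths. It is therefore $m_s$-small, because
$$2m_{s-1}+(2k+14)q\le m_s.$$

It remains to check that $D\subseteq Z(I)$. This is already known for everything except the segments of $[p_x,a]$ and $[b,X_y]$ used in Step 6. Consider a segment from $p_x$ to a vertex $u\in E_r$. Since $I_0$ is level for the original frame, (3) and (6) give
$$d(p_x,u)+d(u,X_{i^+})\le d(p_{x_r},u)+\delta+d(u,X_{i^+})\le1-96\delta.$$
The same bound holds with $u$ replaced by any earlier vertex of the segment. So the segment lies in $Z(I)$. For segments of $[b,X_y]$, use $i^-$ and the second inequality of (3). This proves (G1) and completes the induction. ∎

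*Proof of Theorem 1.4.* An $H_t$-minor-free graph is $K_h$-minor-free, so the preceding results apply to it. Let $\ell_k$ be the supremum of the sizes of $(k,\varepsilon)$-comatchings, or semi-ladders in the one-way case, over all such graphs. Put $\ell_0=1$.

Apply Proposition 6.2 with the empty frame, $s=t$ and $\ell=\ell_{k-1}$. A $t$-gadget contains a model of $H_t$, so none exists. By induction on $k$, each $\ell_k$ is finite and
$$\ell_k\le(hkq)^{O(th^2)}\,\ell_{k-1}.$$
Since $h<2^{t+2}$ and $q=O(1/\varepsilon)$, we obtain $\ell_k\le(2k/\varepsilon)^{2^{O(t)}k}$. ∎

Combining Theorems 1.4, 3.1 and 3.2 proves the first part of Theorem 1.3. The one-way case of Theorem 1.4 with $k=1$ proves the upper bound in Theorem 1.6.

## 7 Bounded Pathwidth

For unweighted graphs and $k=1$, a polynomial bound on semi-ladders in bounded pathwidth is due to Sokołowski [11]. Lemma 4.1 gives a short proof for weighted graphs and all $k$.

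**Proposition 7.1.** *In an edge-weighted graph of pathwidth at most $w$, where $w\ge1$, every $(k,\varepsilon)$-semi-ladder has size at most $k^{w+1}(2/\varepsilon)^{O(w^2)}$.*

*Proof.* Take $h=w+2$ and fix a path decomposition with bags of size at most $w+1$. Put $N=2k(4q^2+1)^h$. We prove by induction on $r$ that if every bag contains at most $r$ vertices of $Z(I)$, then $|I|\le N^r$. The case $r=w+1$ gives the proposition.

If $Z(I)=\emptyset$, then $|I|\le1$ by (1). This settles $r=0$.

Let $r\ge1$ and $|I|\ge2$. The last tuple of $I$ contains a vertex $v$ such that $d(p_i,v)\le1-100\delta$ for all $i$ in a set $I'\subseteq I$ of size at least $|I|/(2k)$. We may assume $Z(I')\ne\emptyset$, since otherwise $|I|\le2k$.

Every $u\in Z(I')$ is joined to $v$ inside $Z(I)$ by two short paths $[u,p_i]$ and $[p_i,v]$, for some $i\in I'$. Apply this to a vertex of $Z(I')$ in the first bag that meets $Z(I')$, and to one in the last such bag. We obtain a connected $4q$-small set $S\subseteq Z(I)$ that meets every bag meeting $Z(I')$.

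Lemma 4.1 gives $J\subseteq I'$ with $|J|\ge|I|/N$ and $Z(J)\cap S=\emptyset$. Every bag contains at most $r-1$ vertices of $Z(J)$, so induction applies. ∎

Together with Theorem 3.2, this proves the upper bound in Theorem 1.7.

## 8 Lower Bounds

### 8.1 Passing to a larger graph

**Lemma 8.1.** *Let $H$ be a connected graph with positive integer edge lengths, and let $\Delta\ge1$ be an integer. Suppose that $H$ has a sequence of points and $k$-tuples with*
$$d(p_i,X_i)\ge\Delta+1,\qquad d(p_i,X_j)\le\Delta\quad(i\ne j).$$
*If $H$ is a minor of $G$ and $\varepsilon\le1/(2\Delta+2)$, then $G$ admits edge lengths with a $(k,\varepsilon)$-comatching of the same size. The same holds for semi-ladders if the second inequality is assumed only for $i<j$.*

*Proof.* Fix a model of $H$ and a representative vertex in each branch set. Give the edges inside branch sets length $1/(4|V(G)|)$. For each edge of $H$, give its length to one edge joining the corresponding branch sets. Give all other edges length $\Delta+2$.

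Between representatives, the far distances are at least $\Delta+1$ and the near distances are at most $\Delta+1/4$. Take $R=\Delta+3/4$. ∎

### 8.2 The three obstructions

We recall the weights used in [9, 11], with a short verification.

**Lemma 8.2.** *For $t\ge1$, the graph $W_t$ satisfies the hypothesis of Lemma 8.1 with $k=1$, $\Delta=2t-1$ and $2^t$ pairs. The graph $W_t^-$ satisfies its semi-ladder version with the same parameters.*

*Proof.* Give tree edges length $1$. Give a cross edge between words of length $r$ the length $2r-1$. Use the pairs $(\mathsf a_\sigma,\mathsf b_\sigma)$ with $|\sigma|=t$, in lexicographic order.

If $\sigma$ and $\tau$ first differ at position $r$, then $W_t$ has a path from $\mathsf a_\sigma$ to $\mathsf b_\tau$ of length
$$(t-r)+(2r-1)+(t-r)=2t-1.$$
When $\sigma$ precedes $\tau$, this path also lies in $W_t^-$.

For all words $\omega$, define $\psi(\mathsf a_\omega)=t-|\omega|$ and $\psi(\mathsf b_\omega)=t-1+|\omega|$. The length of each edge equals the absolute difference of $\psi$ at its ends. A path of length at most $2t-1$ from $\mathsf a_\sigma$ to $\mathsf b_\sigma$ would therefore increase $\psi$ at every step. It would climb the first tree, use one cross edge, and descend the second tree. But the cross edge changes a letter of the word, so this path cannot end at $\mathsf b_\sigma$. ∎

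*Proof of the lower bounds in Theorems 1.3 and 1.6.* Put $t=\lfloor1/(4\varepsilon)\rfloor$. The case $t=0$ is trivial. Otherwise, apply Lemmas 8.1 and 8.2 to a graph of the class that has a $W_t$ minor, or a $W_t^-$ minor, respectively. In the comatching case, the query $X_i$ has $p_i$ as its only valid answer among the points $p_j$. Every coreset therefore contains all $2^t$ points. ∎

*Proof of the lower bound in Theorem 1.7.* A class of unbounded pathwidth has every tree as a minor of one of its graphs [10]. By [9, Theorem 1.12], for every $k$ there is an unweighted tree that satisfies the hypothesis of Lemma 8.1 with $\Delta=k$ and $2^k$ pairs. For $\varepsilon=1/(2k+2)$, the class therefore needs $k$-center coresets of size $2^k$. This is not polynomial in $k/\varepsilon$. ∎

### 8.3 The exponent must be exponential in $t$

The last construction is in the spirit of the bounded-pathwidth examples of [11].

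**Proposition 8.3.** *For $t\ge2$ and $\varepsilon\le1/8$, there is a $W_t$-minor-free metric with a point set whose furthest neighbor $\varepsilon$-coresets have size at least $\lfloor1/(8\varepsilon)\rfloor^{2^{t-1}}$.*

*Proof.* Put $r=2^{t-1}$ and $m=\lfloor1/(8\varepsilon)\rfloor$. Take a complete bipartite graph. One side consists of vertices $u_c^+,u_c^-$ for $1\le c\le r$. The other consists of vertices $p_v,p'_v$ for $v\in\{0,\ldots,m-1\}^r$.

Every minor of this graph has a vertex cover of size at most $2^t$. The cross edges of $W_t$ form a matching of size $2^{t+1}-2>2^t$, so the graph excludes $W_t$.

Give $p_vu_c^\pm$ length $2m\pm v_c$, and give $p'_vu_c^\pm$ length $2m\mp v_c$. Every path with at least four edges has length greater than $4m$. Hence
$$d(p_v,p'_w)=4m-\|v-w\|_\infty.$$
Lemma 8.1 with $\Delta=4m-1$ gives a $(1,\varepsilon)$-comatching of size $m^r$. ∎

## References

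[1] F. Abbasi, S. Banerjee, J. Byrka, P. Chalermsook, A. Gadekar, K. Khodamoradi, D. Marx, R. Sharma, J. Spoerhase. Parameterized approximation schemes for clustering with general norm objectives. FOCS 2023.

[2] M. de Berg, L. Theocharous. A coreset for approximate furthest-neighbor queries in a simple polygon. SoCG 2024.

[3] P. Biswal, J. R. Lee, S. Rao. Eigenvalue bounds, spectral partitioning, and metrical deformations via flows. *Journal of the ACM*, 2010. arXiv:0808.0148.

[4] R. Bourneuf, Ma. Pilipczuk. Bounding $\varepsilon$-scatter dimension via metric sparsity. SODA 2025. arXiv:2410.10191.

[5] N. Bousquet, S. Thomassé. VC-dimension and Erdős–Pósa property. *Discrete Mathematics*, 2015.

[6] V. Chepoi, B. Estellon, Y. Vaxès. Covering planar graphs with a fixed number of balls. *Discrete & Computational Geometry*, 2007.

[7] G. Fabiański, Mi. Pilipczuk, S. Siebertz, S. Toruńczyk. Progressive algorithms for domination and independence. STACS 2019. arXiv:1811.06799.

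[8] A. Filtser, H. Le, N. Mählmann, Ma. Pilipczuk, Mi. Pilipczuk. Fatness and flatness. arXiv:2607.21474, 2026.

[9] K. Kluk, H. Le, W. Nadara, Ma. Pilipczuk, H. Tierno, Vinayak. A polynomial coreset for furthest neighbor in planar metrics. arXiv:2603.28100, 2026.

[10] N. Robertson, P. D. Seymour. Graph minors. I. Excluding a forest. *Journal of Combinatorial Theory, Series B*, 1983.

[11] M. Sokołowski. Bounds on half graph orders in powers of sparse graphs. arXiv:2103.06218, 2021.
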